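\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\degen}{\operatorname{degen}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\At}{\widetilde{A}}
\newcommand{\Lp}[1]{\|#1\|_{L^p}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{[\![#1]\!]}

\title{The matrix-vector complexity of fixed-sparsity approximation\\ for every sparsity pattern}
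\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to absolute constants, how many products with $A$ and $A^\T$ are needed to find a $(1+\eps)$-optimal Frobenius-norm approximation of $A$ with a prescribed sparsity pattern $S$. For every $S$ and every $\eps\in(0,1]$, the answer at constant success probability is
\[
\kappa_\eps(S)=\min_X\bigl\{|X|+\degen(S-X)/\eps\bigr\},
\]
where $X$ ranges over sets of rows and columns and $\degen$ denotes degeneracy. A non-adaptive polynomial-time algorithm attains this bound, and no adaptive algorithm does better. The best previous bounds for a general $n\times d$ pattern were $\Omega(\degen(S))$ and $O(\degen(S)\log(n+d)/\eps)$. We also determine the dependence on the failure probability over its whole range, and the complexity at constant success probability when products with $A^\T$ are unavailable.
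\end{abstract}

\section{Introduction}

Many matrices in scientific computing, such as Hessians, inverses and solution operators, are cheap to apply and expensive to form. An explicit surrogate for such a matrix $A$ has to be built from matrix-vector product (matvec) queries $x\mapsto Ax$ and $y\mapsto A^\T y$, and the number of queries usually dominates the cost. The least possible number is the query complexity of the task. Queries are \emph{non-adaptive} if they are all chosen before any answer is seen.

\subsection{Approximation with a prescribed pattern}

We consider surrogates whose nonzero entries lie in positions fixed in advance. Let ``$\circ$'' denote the entrywise product. The following problem was posed by Amsel, Chen, Duman Keles, Halikias, Musco and Musco \cite{ACD}.

\begin{problem}\label{prob}
Given $S\in\{0,1\}^{n\times d}$, $\eps\in(0,1]$ and matvec access to $A\in\R^{n\times d}$, find $\At=S\circ\At$ with
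\[
\|A-\At\|_\F\le(1+\eps)\,\OPT,\qquad \OPT:=\|A-S\circ A\|_\F .
\]
\end{problem}

Since $\|A-\At\|_\F^2=\OPT^2+\|S\circ A-\At\|_\F^2$, we have
\begin{equation}\label{eq:equiv}
\|S\circ A-\At\|_\F^2\le\eps\,\OPT^2\ \Longrightarrow\ \At\text{ is a solution}\ \Longrightarrow\ \|S\circ A-\At\|_\F^2\le3\eps\,\OPT^2 .
\end{equation}
Let $Q(S,\eps,\delta)$ be the least $m$ such that some randomized algorithm, which never makes more than $m$ (possibly adaptive) queries, solves Problem~\ref{prob} with probability at least $1-\delta$ for every $A$.

We call the rows and columns \emph{lines}, and view $S$ as a bipartite graph on the set $V$ of lines, with an edge for each nonzero entry. The \emph{degeneracy} $\degen(S)$ is the least $k$ such that the lines can be ordered with each having at most $k$ later neighbors. Equivalently, it is the largest minimum degree of a subgraph. For $X\subseteq V$, let $S-X$ be the pattern with the lines in $X$ deleted. Define
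\[
\tau(S)=\min\{|X|: S-X\text{ has no edges}\},\qquad
\kappa_\eps(S)=\min_{X\subseteq V}\Bigl\{|X|+\frac{\degen(S-X)}{\eps}\Bigr\}.
\]
One query reads any line exactly, so $\tau(S)$ queries always suffice. Note that $\kappa_\eps(S)\le\tau(S)$.

\subsection{Our contributions and roadmap}

Our main result determines the query complexity in all three parameters. The implied constants are absolute.

\begin{theorem}\label{thm:main}
For every pattern $S$, every $\eps\in(0,1]$ and every $\delta\in(0,1/3]$,
\[
Q(S,\eps,\delta)=\Theta\Bigl(\min\Bigl\{\tau(S),\ \kappa_\eps(S)+\frac{\log(1/\delta)}{\log\bigl(2+\eps\log(1/\delta)\bigr)}\Bigr\}\Bigr).
\]
In particular, $Q(S,\eps,1/3)=\Theta(\kappa_\eps(S))$.
\end{theorem}

The upper bound rests on a dimension-free analysis of a simple method (Algorithm~\ref{alg}), which takes one Gaussian sketch on each side of $A$ and solves for the lines one at a time. In Section~\ref{sec:upper} we prove the following.

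\begin{theorem}\label{thm:upper}
There is a constant $C$ such that, if $p\ge\degen(S)\ge1$ and $m\ge Cp$, then Algorithm~\ref{alg} makes $2m$ non-adaptive queries and returns $\At=S\circ\At$ with
\[
\bigl(\EE\|S\circ A-\At\|_\F^p\bigr)^{1/p}\le C\sqrt{p/m}\;\OPT .
\]
\end{theorem}

\begin{corollary}\label{cor:upper}
Problem~\ref{prob} can be solved non-adaptively and in polynomial time
\begin{enumerate}
\item[(i)] with probability $1-\delta$, using $O\bigl((\degen(S)+\log(1/\delta))/\eps\bigr)$ queries, and
\item[(ii)] with probability $24/25$, using $O(\kappa_\eps(S))$ queries.
\end{enumerate}
\end{corollary}

In Section~\ref{sec:lower} we show that (ii) cannot be improved for any pattern.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that, for every $S\ne0$ and $\eps\in(0,1]$, there is a distribution on matrices $A$ under which every adaptive algorithm making at most $c\,\kappa_\eps(S)$ queries solves Problem~\ref{prob} with probability at most $1/25$.
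\end{theorem}

The same proof settles the model without transpose queries, which is the one used by the algorithm of \cite{ACD}. Let $s(S)$ be the largest number of nonzeros in a row of $S$.

\begin{theorem}\label{thm:onesided}
If only queries $x\mapsto Ax$ are allowed, then for every $S$ and $\eps\in(0,1]$, the query complexity of solving Problem~\ref{prob} with probability $2/3$ is $\Theta(\kappa^{\to}_\eps(S))$, where
\[
\kappa_\eps^{\to}(S)=\min\bigl\{|X|+s(S-X)/\eps : X\text{ is a set of columns}\bigr\}.
\]
\end{theorem}

Section~\ref{sec:delta} treats small $\delta$ and completes the proof of Theorem~\ref{thm:main}. The algorithm that attains the exact dependence on $\delta$ is adaptive and takes exponential time. Polynomial time is possible with $O(\kappa_\eps(S)+\log(1/\delta))$ queries (Remark~\ref{rem:poly}). Section~\ref{sec:compare} evaluates the bounds on examples, and Section~\ref{sec:outlook} lists open questions.

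\subsection{Past work}

\subsubsection{Zero error}

Recovery of a matrix with $A=S\circ A$ is classically done by graph coloring \cite{CPR,CM}; see also \cite{HT}. Musco and Ramesh \cite{MR} identified degeneracy as the governing parameter. They showed that $\degen(S)$ queries are necessary and that $2\degen(S)$ Gaussian queries suffice. Algorithm~\ref{alg} is essentially their recovery algorithm run with a larger sketch, and each of its steps is the least squares step of \cite{ACD}. Our contribution is its analysis when $A\neq S\circ A$.

\subsubsection{Nonzero error}

For diagonal patterns, $O(\log(1/\delta)/\eps)$ queries were known to suffice \cite{DM}; see also \cite{BN}. The main theorems of \cite{ACD} give an upper bound of $O(s(S)\log(1/\delta)/\eps)$ for all patterns. They also give a lower bound of $\Omega(s/\eps)$ for patterns of dimension $\Theta(s/\eps)$ with $\Theta(s)$ nonzeros in every line. General linear families of matrices are studied in \cite{AAC}.

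The closest work is \cite{MR}, which proves the bounds $\Omega(\degen(S))$ and $O(\degen(S)\log(n+d)/(\eps\delta))$ for every pattern. The logarithm arises because errors in early lines depend on the sketch, so that algorithm draws a fresh sketch in each of $\log(n+d)$ rounds. Its authors suggest that the logarithm may be removable, and they observe that the factor $1/\eps$ is needed for some patterns and not for others. Our results remove the logarithm and determine the dependence on $\eps$ for each pattern.

\subsubsection{Related techniques}

That a Gaussian matrix stays Gaussian after adaptive queries is the basis of many matvec lower bounds; see \cite{JPWZ}, and \cite{BHSW,ACD} for the Wishart analogue. The linear program and rounding in Lemma~\ref{lem:lp} follow work on vertex deletion \cite{DGK,CCK}. We use its dual solution to build the hard distribution. Removing a low-rank part before stochastic estimation is the idea of Hutch++ and Diag++ \cite{MMMW,BN}. For trace estimation, lower bounds of order $\log(1/\delta)/\log\log(1/\delta)$ are known for non-adaptive queries \cite{JPWZ} and for adaptive queries of bounded precision \cite{WZZ}.

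\subsection{Notation}

We write $uv\in S$ if the lines $u,v$ are adjacent. For an $n\times d$ matrix $M$, we let $M_{uv}=M_{vu}$ be the entry where $u$ and $v$ cross, and set $M_{uv}=0$ if both are rows or both are columns. The space of matrices with pattern $S$ is $\R^S$.

The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices, and $\Lp{Y}=(\EE\|Y\|^p)^{1/p}$. The pseudoinverse is $M^\dagger$, and $\ip{\cdot}{\cdot}$ is the Euclidean or Frobenius inner product. A \emph{standard Gaussian} vector or matrix has independent $\mathcal N(0,1)$ entries. The letters $c,C$ denote positive absolute constants that may change from line to line.

\section{An algorithm and upper bound}\label{sec:upper}

Let $k=\degen(S)\ge1$. Number the lines $1,\dots,n+d$ so that each set $N_v=\{u>v: uv\in S\}$ has at most $k$ elements. Given a family $G=(g_v)_{v\in V}$ of vectors in $\R^m$, define the \emph{sketch} $z(A,G)=(z_v)_{v\in V}$ by
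\[
z_v=\sum_{u\in V}A_{uv}\,g_u .
\]
It costs $m$ products with $A$ (for the rows $v$) and $m$ products with $A^\T$ (for the columns $v$). For $T\subseteq V$, let $G_T$ be the matrix with columns $g_u$, $u\in T$.

\begin{algorithm}[ht]
\caption{Peeling with a single sketch}\label{alg}
\begin{algorithmic}[1]
\State Draw independent standard Gaussian vectors $g_v\in\R^m$, $v\in V$
\State Compute $z=z(A,G)$ and set $\At=0$ \Comment{$2m$ non-adaptive queries}
\For{$v=1,2,\dots,n+d$}
\State $(\At_{uv})_{u\in N_v}\gets G_{N_v}^\dagger\bigl(z_v-\sum_{u<v}\At_{uv}\,g_u\bigr)$ \Comment{least squares, at most $k$ unknowns}
\EndFor
\State \Return $\At$
\end{algorithmic}
\end{algorithm}

For fixed $G$, the loop is a linear map $\Phi_G:z\mapsto\At$. Almost surely $G_T$ has full column rank whenever $|T|\le k$, and we assume this throughout.

The error made at one line is passed to later lines, where it is correlated with the sketch. We handle this by studying the adjoint of $\Phi_G$, which visits the lines in the opposite order and has a martingale structure. We need the following standard facts, proved in Appendix~\ref{app:gauss}.

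\begin{proposition}\label{prop:gauss}
Let $p\ge2$ be even, $\gamma$ a standard Gaussian vector, $y$ a fixed vector, and $M$ a fixed matrix of rank at most $r$.
\begin{enumerate}
\item[(a)] $\Lp{y+M\gamma}^2\le\|y\|^2+\|M\|_\F^2+p\|M\|^2\le\|y\|^2+(r+p)\|M\|^2$.
\item[(b)] If $P$ is an orthogonal projection of rank $\nu>r+p$, then
\[
\Bigl\|y+\frac{M\gamma}{\|P\gamma\|}\Bigr\|_{L^p}^2\le\|y\|^2+\frac{r+p}{\nu-r-p}\|M\|^2,
\qquad
\EE\frac{\|M\gamma\|^2}{\|P\gamma\|^2}\le\frac{\|M\|_\F^2}{\nu-r-2}.
\]
\item[(c)] If a random matrix $Y$ has at most $p/4$ columns, then $\Lp{Y}\le3\sup_{\|b\|=1}\Lp{Yb}$.
\item[(d)] If $Y$ is an $m\times t$ standard Gaussian matrix, $t\le p/4$ and $m\ge3p$, then $\Lp{Y^\dagger}\le4/\sqrt m$.
\item[(e)] If $F$ is a fixed linear map into a normed space, then $\sup_{\|b\|=1}\|F(b)\|\le\sqrt{e/p}\,\Lp{F(\gamma)}$.
\end{enumerate}
\end{proposition}

We will apply (a) and (b) conditionally, one summand at a time. Suppose $Y_0=0$, the vector $Y_{j-1}$ and the scalar $s_j$ are $\mathcal H_j$-measurable, and $\EE[\|Y_j\|^p\mid\mathcal H_j]^{2/p}\le\|Y_{j-1}\|^2+s_j^2$. The triangle inequality in $L^{p/2}$ then gives
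\begin{equation}\label{eq:iterate}
\Lp{Y_t}^2\le\sum_{j\le t}\Lp{s_j}^2 .
\end{equation}

We now describe the adjoint. Given $\eta\in\R^S$, put $\eta_v=(\eta_{uv})_{u\in N_v}$. The vectors $\eta_v$ partition the coordinates of $\eta$. Define $h_v\in\R^m$ for $v=n+d,\dots,1$ by
\begin{equation}\label{eq:h}
h_v=W_v\eta_v-J_{N_v}^\T g_v,\qquad\text{where}\quad W_v=(G_{N_v}^\dagger)^\T,\quad J_T=H_TG_T^\dagger,
\end{equation}
and $H_T$ has columns $h_u$, $u\in T$. Thus $J_T$ is the $m\times m$ matrix that sends $g_u$ to $h_u$ for $u\in T$ and vanishes on the orthogonal complement of these $g_u$. We set $J_\emptyset=0$, and $h_v=0$ if $N_v=\emptyset$.

\begin{lemma}\label{lem:adjoint}
For every $z$ we have $\ip{\eta}{\Phi_Gz}=\sum_v\ip{h_v}{z_v}$. Moreover, with $E=A-S\circ A$, the output of Algorithm~\ref{alg} satisfies
\begin{equation}\label{eq:err}
\ip{\eta}{\At-S\circ A}=\sum_{v<u}E_{uv}\bigl(\ip{h_v}{g_u}+\ip{g_v}{h_u}\bigr).
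\end{equation}
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:h} by $G_{N_v}^\T$ gives $\ip{h_v}{g_u}+\ip{g_v}{h_u}=\eta_{uv}$ for all $uv\in S$. For any matrix $M$,
\[
\sum_v\ip{h_v}{z(M,G)_v}=\sum_{v<u}M_{uv}\bigl(\ip{h_v}{g_u}+\ip{g_v}{h_u}\bigr),
\]
and this equals $\ip{\eta}{M}$ if $M\in\R^S$. Now let $M=\Phi_Gz$. The least squares residual $z_v-z(M,G)_v$ is orthogonal to the range of $G_{N_v}$, which contains $h_v$. This proves the first claim. The second follows by taking $z=z(S\circ A,G)+z(E,G)$.
\end{proof}

For the rest of this section, $\eta$ is standard Gaussian in $\R^S$ and independent of $G$. Let $\mathcal F_v$ be generated by the pairs $(\eta_u,g_u)$ with $u>v$. Then $W_v$, $J_{N_v}$ and all $h_u$ with $u>v$ are $\mathcal F_v$-measurable, while $(\eta_v,g_v)$ is independent of $\mathcal F_v$.

The next lemma is the key step. Its induction covers all sets of at most $k$ lines, and it bounds moments, so no union bound over the lines is needed.

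\begin{lemma}[Main technical lemma]\label{lem:key}
Let $p\ge4k$ be even and $m\ge162p$. For every $T\subseteq V$ with $|T|\le k$ and every fixed $b\in\R^V$,
\[
\Lp{J_T}\le\frac{36\sqrt{2p}}{m}\le\frac4{\sqrt m},
\qquad
\Bigl\|\sum_ub_uh_u\Bigr\|_{L^p}\le9\sqrt{\frac pm}\,\|b\| .
\]
\end{lemma}

\begin{proof}
Put $w=4/\sqrt m$, so that $\Lp{W_v}\le w$ by Proposition~\ref{prop:gauss}(d). We prove the first bound by downward induction on $\min T$. It is trivial for $T=\emptyset$.

Write $T=\{v_1>\dots>v_t\}$ and $T_j=\{v_1,\dots,v_j\}$. Let $r_j$ be the component of $g_{v_j}$ orthogonal to the range of $G_{T_{j-1}}$. Then
\[
J_{T_j}=J_{T_{j-1}}+(h_{v_j}-J_{T_{j-1}}g_{v_j})\,r_j^\T/\|r_j\|^2,
\]
because both sides send $g_u$ to $h_u$ for $u\in T_j$ and vanish on the orthogonal complement. By \eqref{eq:h},
\begin{equation}\label{eq:xi}
J_T=\sum_{j\le t}\xi_j\frac{r_j^\T}{\|r_j\|},\qquad
\xi_j=\frac{W_{v_j}\eta_{v_j}-(J_{N_{v_j}}^\T+J_{T_{j-1}})\,g_{v_j}}{\|r_j\|}.
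\end{equation}
The $r_j$ are mutually orthogonal, so $\|J_T\|$ is the spectral norm of the matrix $[\xi_1,\dots,\xi_t]$.

Condition on $\mathcal F_{v_j}$, which determines $\xi_1,\dots,\xi_{j-1}$. Then $\xi_j=M_j\gamma/\|P_j\gamma\|$, where $\gamma=(\eta_{v_j},g_{v_j})$ is standard Gaussian, $P_j$ is an orthogonal projection of rank at least $m-k$, and
\[
M_j=\bigl[\,W_{v_j},\ -J_{N_{v_j}}^\T-J_{T_{j-1}}\bigr].
\]
The columns of $W_{v_j}$ and $J_{N_{v_j}}^\T$ lie in the range of $G_{N_{v_j}}$, so $M_j$ has rank at most $2k$. All elements of $N_{v_j}$ and $T_{j-1}$ exceed $\min T$, so $\Lp{M_j}\le3w$ by induction. For a fixed unit vector $a\in\R^t$, Proposition~\ref{prop:gauss}(b) and \eqref{eq:iterate} give
\[
\Bigl\|\sum_ja_j\xi_j\Bigr\|_{L^p}^2\le\frac{2k+p}{m-3k-p}\,(3w)^2\le\frac{2p}{m}(3w)^2 .
\]
By Proposition~\ref{prop:gauss}(c), $\Lp{J_T}\le9w\sqrt{2p/m}=36\sqrt{2p}/m$. This is at most $w$ since $m\ge162p$, and the induction is complete.

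For the second bound, add the terms in decreasing order of $u$. Given $\mathcal F_u$, the vector $h_u$ is the image of a standard Gaussian vector under $[W_u,-J_{N_u}^\T]$. This matrix has rank at most $k$ and $L^p$ norm at most $2w$. Proposition~\ref{prop:gauss}(a) and \eqref{eq:iterate} give the bound $2w\sqrt{k+p}\,\|b\|\le9\sqrt{p/m}\,\|b\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Since $L^p$ norms increase with $p$, we may assume, after adjusting $C$, that $p\ge4k$ is even and $m\ge324p$. Lemma~\ref{lem:key} then applies to both $p$ and $2p$. Define
\[
a_v=\sum_{u>v}E_{uv}g_u,\qquad b_v=\sum_{u>v}E_{uv}h_u,\qquad \sigma_v^2=\sum_{u>v}E_{uv}^2,
\]
so that $\sum_v\sigma_v^2=\OPT^2$. By \eqref{eq:err} and \eqref{eq:h},
\[
\ip{\eta}{\At-S\circ A}=\sum_v\Bigl(\ip{\eta_v}{W_v^\T a_v}+\ip{g_v}{b_v-J_{N_v}a_v}\Bigr).
\]
Given $\mathcal F_v$, the terms with larger index are determined, and the $v$th term is a centered Gaussian with standard deviation
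$s_v\le\|W_v^\T a_v\|+\|b_v\|+\|J_{N_v}a_v\|$.

We bound these three quantities. The vector $a_v$ has law $\mathcal N(0,\sigma_v^2I)$. It is independent of $W_v$, because $E_{uv}=0$ for $u\in N_v$. Hence $\Lp{W_v^\T a_v}\le4\sqrt{(k+p)/m}\,\sigma_v$ by Proposition~\ref{prop:gauss}(a) and (d). Lemma~\ref{lem:key} gives $\Lp{b_v}\le9\sqrt{p/m}\,\sigma_v$. The matrix $J_{N_v}$ may depend on $a_v$, so for the last quantity we use the Cauchy--Schwarz inequality:
\[
\Lp{J_{N_v}a_v}\le\|J_{N_v}\|_{L^{2p}}\|a_v\|_{L^{2p}}\le\frac{72\sqrt p}{m}\sqrt{m+2p}\;\sigma_v .
\]
Thus $\Lp{s_v}\le C\sqrt{p/m}\,\sigma_v$. By Proposition~\ref{prop:gauss}(a) and \eqref{eq:iterate},
\[
\Lp{\ip{\eta}{\At-S\circ A}}\le C\sqrt{p}\,\sqrt{p/m}\;\OPT .
\]
Finally, apply Proposition~\ref{prop:gauss}(e) conditionally on $G$ to the functional $\eta\mapsto\ip{\eta}{\At-S\circ A}$, whose norm is $\|\At-S\circ A\|_\F$. This removes the extra factor $\sqrt p$.
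\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:upper}]
Take $p=k+\log(1/\delta)$. By Markov's inequality, $\|S\circ A-\At\|_\F\le eC\sqrt{p/m}\,\OPT$ except with probability $e^{-p}\le\delta$. So $m=O(p/\eps)$ suffices by \eqref{eq:equiv}, which proves (i).

For (ii), Lemma~\ref{lem:lp} below finds in polynomial time a set $X$ with $|X|+\degen(S-X)/\eps\le4\kappa_\eps(S)$. Read the lines in $X$ exactly. If $S-X$ has any edges, apply (i) to the remaining submatrix. Queries to it are simulated by padding with zeros, and its optimal error is at most $\OPT$.
\end{proof}

\begin{remark}
Apart from the queries, Algorithm~\ref{alg} takes $O((n+d)mk^2)$ operations. If $S$ has at most $s$ nonzeros per row, one may place all rows first in the order, and the method reduces to that of \cite{ACD}.
\end{remark}

\section{A lower bound for adaptive algorithms}\label{sec:lower}

We prove Theorem~\ref{thm:lower} and the lower bound in Theorem~\ref{thm:onesided} together. In the two-sided model let $U=V$ and $\kappa=\kappa_\eps(S)$. In the one-sided model let $U$ be the set of columns and $\kappa=\kappa_\eps^\to(S)$. We assume $S\ne0$.

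\subsection{Key technical tools}

The first tool turns the absence of a good set $X$ into weights on the edges and lines.

\begin{lemma}\label{lem:lp}
There are weights $x_{uv}\ge0$ $(uv\in S)$ and $\alpha_u\ge0$ $(u\in V)$ with $\nu:=\sum_{uv\in S}x_{uv}\ge\kappa/4$ and
\[
\sum_{u:\,uv\in S}x_{uv}\le1\quad(v\in U),\qquad x_{uv}\le\alpha_u\quad(uv\in S,\ v\in U),\qquad\sum_u\alpha_u\le\frac1\eps .
\]
Also, a set $X$ attaining $\kappa$ to within a factor $4$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Consider nonnegative variables $\lambda$, $y_v$ $(v\in V)$ and $f_{u,v}$ (one for each ordered pair with $uv\in S$), where $y_v=f_{u,v}=0$ if $v\notin U$. Minimize $\sum_vy_v+\lambda/\eps$ subject to
\[
y_u+y_v+f_{u,v}+f_{v,u}\ge1\quad(uv\in S),\qquad\sum_vf_{u,v}\le\lambda\quad(u\in V).
\]
The dual program maximizes $\sum x_{uv}$ under the constraints in the lemma. Let $\nu$ be the common optimal value. Any $X$ gives a feasible point: take $y$ to be the indicator of $X$, and set $f_{u,v}=1$ when $uv$ is an edge of $S-X$ and $u$ is its earlier endpoint in a degeneracy order (in the one-sided case, its row). Hence $\nu\le\kappa$.

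Conversely, take an optimal point and let $X=\{v:y_v\ge1/4\}$, so $|X|\le4\sum_vy_v$. Every edge of $S-X$ has $f_{u,v}+f_{v,u}\ge1/2$. So a subgraph of $S-X$ on $t$ lines has at most $2\lambda t$ edges, and $\degen(S-X)\le4\lambda$. In the one-sided case, each row of $S-X$ has at most $2\lambda$ edges. In both cases $X$ has cost at most $4\nu$, so $\kappa\le4\nu\le4\kappa$.
\end{proof}

Next, run a deterministic adaptive algorithm on a centered Gaussian matrix $B$ with positive definite precision (inverse covariance) operator $\Lambda$. Let $P$ and $P'$ be the orthogonal projections onto the spans of the vectors multiplied by $B^\T$ and by $B$, respectively. Put
\[
\mathcal K=\{\Delta:P\Delta=0,\ \Delta P'=0\}.
\]

\begin{lemma}\label{lem:post}
Given the transcript, $B$ is a known matrix plus a centered Gaussian on $\mathcal K$ whose precision form is the restriction of $\Lambda$ to $\mathcal K$. In particular, for every nonzero $\Delta\in\mathcal K$, the conditional variance of $B_{uv}$ is at least $\Delta_{uv}^2/\ip{\Delta}{\Lambda\Delta}$.
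\end{lemma}

\begin{proof}
Each query is determined by the earlier answers and reveals a linear function of $B$. By induction, the conditional density is the original density restricted to the affine space of matrices consistent with the answers, which is a translate of $\mathcal K$. If $\Lambda_{\mathcal K}$ is the restricted precision and $f\in\mathcal K$ represents the functional $\Delta\mapsto\Delta_{uv}$, then the variance is $\ip{f}{\Lambda_{\mathcal K}^{-1}f}$. The bound follows by Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{lem:ball}
Let $Y$ be a Gaussian vector whose covariance has trace $\mu>0$. For every fixed $y$ and $t>0$, we have $\PP[\|Y-y\|^2\le t\mu]\le\sqrt{et}$.
\end{lemma}

\begin{proof}
If $\mu_i$ are the eigenvalues of the covariance and $\lambda>0$, then $\EE e^{-\lambda\|Y-y\|^2}\le\prod_i(1+2\lambda\mu_i)^{-1/2}\le(2\lambda\mu)^{-1/2}$. Apply Markov's inequality with $\lambda=1/(2t\mu)$.
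\end{proof}

\subsection{Proof of Theorems \ref{thm:lower} and \ref{thm:onesided}}

The hard matrix has Gaussian entries. Off the pattern their variances have product form, and on the pattern they are inflated by just enough that $m$ queries learn little about most of them.

Take $x,\alpha,\nu$ from Lemma~\ref{lem:lp} and let $K=10^8$. Put $\ell_v=\sum_ux_{uv}\le1$ for $v\in U$, and $\ell_v=0$ otherwise. Define
\[
\ell_{uv}=\max\{\ell_u,\ell_v\},\qquad a_v=\eps\alpha_v+\frac{\ell_v}{2\nu}.
\]
Then $\sum_va_v\le2$. Call an edge \emph{active} if $x_{uv}>0$. For an active edge, name the endpoints so that $\ell_v=\ell_{uv}>0$. Then $v\in U$, and so
\begin{equation}\label{eq:aa}
a_ua_v\ge\eps\alpha_u\frac{\ell_v}{2\nu}\ge\frac{\eps\,x_{uv}\,\ell_{uv}}{2\nu}.
\end{equation}
Let $B$ have independent centered Gaussian entries, with variance $K/\ell_{uv}\ge1$ on active edges and variance $1$ elsewhere. Set $A_{uv}=\sqrt{a_ua_v}\,B_{uv}$. Then
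\begin{equation}\label{eq:opt}
\EE\OPT^2\le\Bigl(\sum_{u\text{ row}}a_u\Bigr)\Bigl(\sum_{v\text{ column}}a_v\Bigr)\le1 .
\end{equation}
Since $A$ is a diagonal rescaling of $B$, each query to $A$ can be simulated by a query to $B$ on the same side. So we let the algorithm query $B$. By fixing its random choices we may assume it is deterministic.

Suppose it makes $m\le\kappa/(16K)\le\nu/(4K)$ queries, and condition on the transcript. Let $\pi_v$ be the diagonal entry of $P$ (for a row $v$) or of $P'$ (for a column $v$). Then $\sum_v\pi_v\le m$, and $\pi_v=0$ for $v\notin U$. Hence
\[
\sum_{uv\text{ active}}x_{uv}\frac{\pi_u+\pi_v}{\ell_{uv}}\le\sum_{v:\,\ell_v>0}\pi_v\sum_u\frac{x_{uv}}{\ell_v}\le m .
\]
Call an active edge \emph{hidden} if $\pi_u+\pi_v\le\ell_{uv}/(2K)$. The other active edges have total weight at most $2Km\le\nu/2$, so the hidden edges have total weight at least $\nu/2$.

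Fix a hidden edge $uv$. Let $F$ be the matrix with a single one in that position, and put $\Delta=(I-P)F(I-P')\in\mathcal K$. Then
\begin{equation}\label{eq:close}
\|\Delta-F\|_\F^2\le\|PF\|_\F^2+\|FP'\|_\F^2\le\ell_{uv}/K\le1/4 .
\end{equation}
In particular $\Delta_{uv}\ge1/2$. All entries of $B$ have variance at least one, so
\[
\ip{\Delta}{\Lambda\Delta}\le\Delta_{uv}^2\frac{\ell_{uv}}K+\frac{\ell_{uv}}K\le5\Delta_{uv}^2\frac{\ell_{uv}}K .
\]
By Lemma~\ref{lem:post} and \eqref{eq:aa}, the conditional variance of $A_{uv}$ is at least $a_ua_vK/(5\ell_{uv})\ge\eps Kx_{uv}/(10\nu)$. Summing over hidden edges, $S\circ A$ is conditionally Gaussian with covariance of trace at least $\eps K/20$. The output $\At$ is determined by the transcript, so Lemma~\ref{lem:ball} gives
\[
\PP\bigl[\|S\circ A-\At\|_\F^2\le150\eps\bigr]\le\sqrt{3000e/K}\le1/50 .
\]
By \eqref{eq:opt}, $\PP[\OPT^2>50]\le1/50$. In view of \eqref{eq:equiv}, the success probability is at most $1/25$. This proves both lower bounds.

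For the upper bound in Theorem~\ref{thm:onesided}, read the columns of a minimizing set $X$. If edges remain, run the algorithm of \cite{ACD} on the other columns. It achieves $\EE\|S\circ A-\At\|_\F^2\le\frac{s}{m-s-1}\OPT^2$ with $m\ge s+2$ queries, where $s=s(S-X)$ \cite[Theorem~1]{ACD}. Markov's inequality finishes the proof. \qed

\begin{remark}
If $S$ is symmetric, the hard matrix in Theorem~\ref{thm:lower} can be taken symmetric. By averaging, assume $x$ and $\alpha$ are invariant under transposition. Let $B$ be symmetric, with independent entries of the same variances on and above the diagonal. Work in the space of symmetric matrices, let $P=P'$ project onto the span of all queries, and let $F$ have ones at the position $uv$ and its mirror image. Now $\sum_v\pi_v\le2m$, and the middle term of \eqref{eq:close} is at most $2(\pi_u+\pi_v)\le\ell_{uv}/K$. So the proof goes through with $m$ halved.
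\end{remark}

\section{The failure probability}\label{sec:delta}

Once $m$ is large enough for constant success probability, the best failure probability is $(\eps m)^{-\Theta(m)}$, until $m$ is comparable to $\tau(S)$. The two directions are proved in Appendices~\ref{app:high} and~\ref{app:lowdelta}.

\begin{proposition}\label{prop:high}
If $k=\degen(S)\ge1$ and $m\ge Ck/\eps$, then $O(m)$ adaptive queries suffice to compute $\At\in\R^S$ with $\|S\circ A-\At\|_\F^2\le\eps\,\OPT^2$, except with probability $(\eps m)^{-cm}$.
\end{proposition}

\begin{proposition}\label{prop:lowdelta}
There is an absolute constant $K>1$ such that the following holds. If $1/\eps\le m\le\tau(S)/K$, $\delta\le1/3$ and $Q(S,\eps,\delta)\le m$, then $\log(1/\delta)\le Cm\log(2+\eps m)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $S\ne0$, and write $L=\log(1/\delta)$, $\kappa=\kappa_\eps(S)$ and $\tau=\tau(S)$.

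For the upper bound, $Q\le\tau$ always holds, so assume $\kappa<\tau$. Then a minimizing set $X$ has $k=\degen(S-X)\ge1$. Read the lines in $X$, and apply Proposition~\ref{prop:high} to the remaining submatrix with
\[
m=\bigl\lceil C_1\bigl(k/\eps+L/\log(2+\eps L)\bigr)\bigr\rceil .
\]
For a large constant $C_1$ we have $\eps m\ge\sqrt{2+\eps L}$. Hence $cm\log(\eps m)\ge cC_1L/2\ge L$, as required.

For the lower bound, Theorem~\ref{thm:lower} gives $Q\ge c\kappa$ with $c\le1$. Put $m=\lceil Q/c\rceil$, so that $m\ge\kappa$ and $m=O(Q)$. If $m>\tau/K$, we are done. Otherwise $\kappa<\tau$, so a minimizing set leaves an edge, and $m\ge\kappa\ge1/\eps$. Proposition~\ref{prop:lowdelta} gives $L\le Cm\log(2+\eps m)$. Considering the cases $m\le L$ and $m>L$ separately, we get $m=\Omega(L/\log(2+\eps L))$.
\end{proof}

\section{Comparison with earlier bounds}\label{sec:compare}

\paragraph{Nearly regular patterns.}
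Let $S$ be $d\times d$ with between $\beta s$ and $s$ nonzeros in each line, for a fixed $\beta>0$. Deleting at most $\beta d/2$ lines leaves at least $\beta sd/2$ edges, and hence degeneracy at least $\beta s/4$. So $\kappa_\eps(S)=\Theta(\min\{d,s/\eps\})$. This extends the lower bound of \cite{ACD} to all dimensions and all $\eps\in(0,1]$.

\paragraph{Diagonal patterns.}
With $L=\log(1/\delta)$, the complexity is $\Theta(\min\{d,\ 1/\eps+L/\log(2+\eps L)\})$. The bounds of \cite{DM,ACD} are $O(L/\eps)$.

\paragraph{Arrowhead patterns.}
Let $S$ consist of the diagonal together with the first $t\ge1$ rows and columns, where $d\ge t+1/\eps$. Deleting those lines shows $\kappa_\eps(S)\le2t+1/\eps$. Since $S$ contains a full $t\times t$ block and the diagonal, $\kappa_\eps(S)\ge\max\{t,1/\eps\}$. The complexity is therefore $\Theta(t+1/\eps)$, whereas the bounds of \cite{MR} are $\Omega(t)$ and $O(t\log(d)/\eps)$. In particular, $\degen(S)/\eps$ is not the right answer in general. Without transpose queries the complexity is $\Theta(d)$, by Theorem~\ref{thm:onesided}.

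\paragraph{Coarse approximation.}
Deleting a line lowers the degeneracy by at most one, so $\kappa_1(S)=\degen(S)$. Together with the lower bound of \cite{MR}, this shows that every approximation factor from $2$ upward costs $\Theta(\degen(S))$ queries at constant success probability.

\section{Outlook}\label{sec:outlook}

Three questions remain. We do not know whether the denominator $\log(2+\eps\log(1/\delta))$ in Theorem~\ref{thm:main} can be achieved in polynomial time. We have not determined the dependence on $\delta$ for non-adaptive or one-sided algorithms. Finally, our constants are large, and it would be useful in practice to know how little oversampling Algorithm~\ref{alg} needs.

\appendix

\section{Gaussian lemmas}\label{app:gauss}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
(a) Let $f(t)=\EE\|y+\sqrt t\,M\gamma\|^p$. The Hessian of $\|x\|^p$ is $p\|x\|^{p-2}I+p(p-2)\|x\|^{p-4}xx^\T$. Gaussian integration by parts and H\"older's inequality give
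\[
f'(t)\le\tfrac p2\bigl(\|M\|_\F^2+p\|M\|^2\bigr)f(t)^{1-2/p}.
\]
Now integrate $(f^{2/p})'$ over $[0,1]$.

(b) Let $\chi$ be the length of the projection of $\gamma$ onto $\operatorname{range}(P)\cap\ker(M)$, a space of dimension $q\ge\nu-r$. Then $\chi\le\|P\gamma\|$, the variable $\chi$ is independent of $M\gamma$, and
\begin{equation}\label{eq:chi}
\EE\chi^{-p}=\frac1{(q-2)(q-4)\cdots(q-p)}\le(q-p)^{-p/2}.
\end{equation}
The second inequality in (b) follows from $\EE\chi^{-2}=1/(q-2)$. For the first, the function $t\mapsto\|y+tx\|^p+\|y-tx\|^p$ is even and convex, hence nondecreasing on $t\ge0$. By the symmetry $\gamma\mapsto-\gamma$, replacing $\|P\gamma\|$ with $\chi$ can only increase the left side. Apply (a) conditionally on $\chi$, then the triangle inequality in $L^{p/2}$ and \eqref{eq:chi}.

(c) The unit sphere in $\R^t$ has a $\frac12$-net $\mathcal N$ of size at most $5^t$, and $\|Y\|^p\le2^p\sum_{b\in\mathcal N}\|Yb\|^p$. For $t\le p/4$ we have $2\cdot5^{t/p}\le3$.

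(d) For a unit vector $b$, the variable $\|(Y^\dagger)^\T b\|^{-2}=1/(b^\T(Y^\T Y)^{-1}b)$ is chi-squared with $m-t+1$ degrees of freedom. By (c) and \eqref{eq:chi}, $\Lp{Y^\dagger}\le3(m-t-p)^{-1/2}\le4/\sqrt m$.

(e) For a unit vector $b$, Jensen's inequality conditional on $\ip{\gamma}{b}$ gives $\EE\|F(\gamma)\|^p\ge(p-1)!!\,\|F(b)\|^p$. By Stirling's formula, $(p-1)!!\ge(p/e)^{p/2}$.
\end{proof}

\section{High probability algorithm}\label{app:high}

We prove Proposition~\ref{prop:high} in two stages. The first finds a constant-factor approximation with failure probability $m^{-cm}$, and the second refines it. Throughout, $k\ge1$ and $m\ge Ck$ for a large constant $C$. A query to $A$ minus a known matrix costs one query to $A$.

\subsection{Deflation and refinement}

\begin{lemma}\label{lem:deflate}
Let $\theta\ge C$. Using $4m$ queries to a matrix $R$, one can compute $R_0$ such that $R'=R-R_0$ satisfies $\|R'\|_\F\le\|R\|_\F$ and, except with probability $\theta^{-cm}$, also $\|R'\|\le\theta\|R\|_\F/\sqrt m$.
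\end{lemma}

\begin{proof}
Let $P$ project onto the range of $R\Omega$, where $\Omega$ is standard Gaussian with $2m$ columns, and set $R_0=PR$. Take target rank and oversampling both equal to $m$, and $u=t\sqrt m$, in \cite[Theorem~10.8]{HMT}. It states that for $t\ge1$,
\[
\|(I-P)R\|\le Ct^2\bigl(\sigma_{m+1}(R)+\|R\|_\F/\sqrt m\bigr)
\]
except with probability $6t^{-m}$. Now use $\sigma_{m+1}(R)\le\|R\|_\F/\sqrt m$ and take $t=c\sqrt\theta$.
\end{proof}

\begin{lemma}\label{lem:hutch}
Let $\|M\|_\F\le1$ and $\|M\|\le\theta/\sqrt m$, where $\theta\ge1$. Let $\Omega$ be $d\times m$ standard Gaussian, $D=M(\Omega\Omega^\T/m-I)$, and $p\ge4m$ even. For every fixed matrix $B$ and every pattern $S_1$ with at most $k$ nonzeros per row,
\[
\Lp{\ip BD}\le\frac{C\theta p}{m^{3/2}}\|B\|_\F,\qquad
\bigl\|\,\|S_1\circ D\|_\F\bigr\|_{L^p}\le C\Bigl(\sqrt{\frac km}+\frac{\theta p}{m^{3/2}}\Bigr).
\]
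\end{lemma}

\begin{proof}
Let $\Omega'$ be an independent copy of $\Omega$. Then $\Omega\Omega^\T-\Omega'\Omega'^\T$ has the same law as $\Omega\Omega'^\T+\Omega'\Omega^\T$. By Jensen's inequality and the triangle inequality, we may replace $D$ with $\frac2mY\Omega'^\T$, where $Y=M\Omega$. Proposition~\ref{prop:gauss}(a) and (c) give
\[
\Lp{Y}\le C\theta\sqrt{p/m},\qquad\bigl\|\,\|Y\|_\F\bigr\|_{L^p}\le\sqrt m+\theta\sqrt{p/m}.
\]
Given $Y$, the functional $\Omega'\mapsto\ip{B}{Y\Omega'^\T}$ has norm at most $\|B\|_\F\|Y\|$. The linear map $\Omega'\mapsto S_1\circ(Y\Omega'^\T)$ has Frobenius norm at most $\sqrt k\|Y\|_\F$ and spectral norm at most $\|Y\|$. Apply Proposition~\ref{prop:gauss}(a) conditionally on $Y$, and use $k\le p$.
\end{proof}

\begin{lemma}\label{lem:refine}
Fix a constant $C_0$, and suppose we know $B\in\R^S$ with $\|A-B\|_\F\le C_0\OPT$. If $m\ge Ck/\eps$, with $C$ depending only on $C_0$, then $6m$ queries give $\At\in\R^S$ with $\|S\circ A-\At\|_\F^2\le\eps\,\OPT^2$, except with probability $(\eps m)^{-cm}$.
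\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:deflate} to $R=A-B$ with $\theta=(\eps m)^{1/8}$. Assigning each edge to its earlier endpoint splits $S=S_1+S_2$, where $S_1$ has at most $k$ nonzeros per row and $S_2$ has at most $k$ per column. With fresh standard Gaussian matrices $\Omega_1,\Omega_2$ having $m$ columns, return
\[
\At=B+S\circ R_0+\tfrac1mS_1\circ(R'\Omega_1\Omega_1^\T)+\tfrac1mS_2\circ(\Omega_2\Omega_2^\T R').
\]
Apply Lemma~\ref{lem:hutch} to $R'/\|R\|_\F$ and to its transpose, with $p=2\lceil2\theta m\rceil$. By Markov's inequality, except with probability $2e^{-p}\le\theta^{-m}$,
\[
\|S\circ A-\At\|_\F^2\le C\,\frac{k+\theta^4}{m}\,\|R\|_\F^2 .
\]
Since $\theta^4/m=\eps/\sqrt{\eps m}$, this is at most $\eps\,\OPT^2$ once $\eps m/k$ is a large enough constant.
\end{proof}

\begin{remark}\label{rem:poly}
Theorem~\ref{thm:upper} with $p=m/C$ supplies such a $B$ except with probability $e^{-cm}$. Combined with Lemmas~\ref{lem:lp} and~\ref{lem:refine}, this solves Problem~\ref{prob} in polynomial time with $O(\kappa_\eps(S)+\log(1/\delta))$ queries. The rest of this appendix improves $e^{-cm}$ to $m^{-cm}$.
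\end{remark}

\subsection{Stability under perturbation of the sketch}

We will decode with one family $G$ although the sketch was taken with a slightly different one. The next lemma controls the effect when the matrix has been deflated. What matters is that the exponent $2/3$ exceeds $1/2$.

\begin{lemma}\label{lem:stable}
Let $\|M\|_\F\le1$ and $\|M\|\le\theta/\sqrt m$, where $\theta\ge1$. Let $G$ be standard Gaussian, and let $\Psi$ be the matrix of the linear map $\Gamma\mapsto\Phi_G\,z(M,\Gamma)$ on families $\Gamma\in(\R^m)^V$. Then
\[
\EE\|\Psi\|_\F^2\le C,\qquad\Psi\text{ satisfies }\ \|\Psi\|_{L^6}\le C(\theta/m)^{2/3}.
\]
\end{lemma}

\begin{proof}
Write $\Phi_Gz=\sum_v\Phi_vz_v$, so that $h_v=\Phi_v^\T\eta$ by Lemma~\ref{lem:adjoint}. Let $p$ be the largest even integer at most $m/162$. Lemma~\ref{lem:key} and Proposition~\ref{prop:gauss}(e), applied conditionally on $G$, give
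\begin{equation}\label{eq:sup}
\Bigl\|\sup_{\|\eta\|=1}\|J_T\|\Bigr\|_{L^p}\le\frac Cm\quad(|T|\le k),\qquad\Lp{\Phi_v}\le\frac C{\sqrt m}.
\end{equation}
From now on $\eta$ is a variable and only $G$ is random.

For a random symmetric matrix $X$, let $\nm X=(\EE\tr|X|^3)^{1/3}$. This is a norm, and it is monotone on positive semidefinite (psd) matrices. For psd $X$ and $Z$, the inequality $\tr((Z-X)^2X)\ge0$ yields
\[
\tr(Z+X)^3\le\tr Z^3+5\tr(Z^2X)+3\tr X^3 .
\]
Suppose $X_j,Y_j$ are psd and the partial sums $Z_j=X_1+\dots+X_j$ satisfy $\EE\tr(Z_{j-1}^2X_j)\le\EE\tr(Z_{j-1}^2Y_j)$. Summing the last display and using H\"older's inequality gives
\begin{equation}\label{eq:cube}
\nm{Z_t}^3\le5\nm{Z_t}^2\sum_j\nm{Y_j}+3\sum_j\nm{X_j}^3 .
\end{equation}

\emph{Step 1.} Let $Z_T$ be the matrix of the quadratic form $\eta\mapsto\|J_T\|_\F^2$, and let $\beta=\max_{|T|\le k}\nm{Z_T}$. By \eqref{eq:xi}, $Z_T=\sum_jX_j$, where $X_j$ is the matrix of $\eta\mapsto\|\xi_j\|^2$. It has rank at most $m$, and $\|\xi_j\|\le\|J_T\|$. So \eqref{eq:sup} gives $\nm{X_j}^3\le Cm^{-5}$, and in particular $\beta<\infty$.

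The partial sum $Z_{T_{j-1}}$ depends only on the $g_u$ with $u>v_j$. Its quadratic form does not involve $\eta_{v_j}$, so each of its columns is a vector $\eta$ with $\eta_{v_j}=0$. For such $\eta$, averaging over $g_{v_j}$ with Proposition~\ref{prop:gauss}(b) gives
\[
\EE_{g_{v_j}}\|\xi_j\|^2\le\frac{\|J_{N_{v_j}}^\T+J_{T_{j-1}}\|_\F^2}{m-3k-2}\le\eta^\T Y_j\eta,
\qquad Y_j=\frac4m\bigl(Z_{N_{v_j}}+Z_{T_{j-1}}\bigr).
\]
Summing over the columns of $Z_{T_{j-1}}$ verifies the hypothesis of \eqref{eq:cube}. Hence $\beta^3\le40(k/m)\beta^3+Ckm^{-5}$, and so $\beta\le Cm^{-4/3}$.

\emph{Step 2.} Let $M_v=(M_{uv})_{u\in V}$, $\omega_v=\|M_v\|^2$ and $\Sigma=\sum_vM_vM_v^\T$. Up to ordering, $\Sigma$ is block diagonal with blocks $MM^\T$ and $M^\T M$. Thus $\sum_v\omega_v\le2$ and $\sum_v\omega_v^3\le\tr\Sigma^3\le2\theta^4/m^2$. Define
\[
Z=\sum_v\omega_v\Phi_v\Phi_v^\T,\qquad Z'=\sum_vM_vM_v^\T\otimes\Phi_v^\T\Phi_v .
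\]
Sum $Z$ in decreasing order of $v$. The term $X_v=\omega_v\Phi_v\Phi_v^\T$ is the matrix of $\eta\mapsto\omega_v\|h_v\|^2$. If $\eta_v=0$, then $\EE_{g_v}\|h_v\|^2=\|J_{N_v}\|_\F^2$ by \eqref{eq:h}. As in Step 1, \eqref{eq:cube} applies, now with $Y_v=\omega_vZ_{N_v}$. By \eqref{eq:sup}, $\nm{X_v}^3\le C\omega_v^3m^{-2}$. Therefore $\nm Z^3\le10\beta\nm Z^2+C(\theta/m)^4$, which gives $\nm Z\le C(\theta/m)^{4/3}$.

For $Z'$, choose a constant $C_1$ with $\Lp{\Phi_v}^2\le C_1/m$, and let $\zeta_v=\max\{\|\Phi_v\|^2-4C_1/m,\,0\}$. Then $\EE\zeta_v^3\le(4C_1/m)^32^{-p}\le Cm^{-6}$. We have
\[
Z'\preceq\Bigl(\frac{4C_1}m\Sigma+\sum_v\zeta_vM_vM_v^\T\Bigr)\otimes I_m,
\]
and hence $\nm{Z'}\le Cm^{1/3}\bigl(m^{-1}(\theta^4/m^2)^{1/3}+m^{-2}\bigr)\le C(\theta/m)^{4/3}$.

\emph{Step 3.} We have $\Psi=\sum_vB_v$ with $B_v=M_v^\T\otimes\Phi_v$. Note that $\sum_vB_vB_v^\T=Z$ and $\sum_vB_v^\T B_v=Z'$. Let $s_v$ be independent random signs. By \eqref{eq:h}, replacing every $g_v$ with $s_vg_v$ and every $\eta_{uv}$ with $s_us_v\eta_{uv}$ replaces $h_v$ with $s_vh_v$. So changing the signs of the $g_v$ replaces $\Phi_v$ with $s_vD\Phi_v$, where $D$ is the diagonal matrix on $\R^S$ with entries $s_us_v$. The law of $G$ is unchanged. Consequently the singular values of $\Psi$ are distributed as those of $\sum_vs_vB_v$, and
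\[
\EE\|\Psi\|_\F^2=\sum_v\omega_v\EE\|\Phi_v\|_\F^2\le C
\]
by \eqref{eq:sup}. The noncommutative Khintchine inequality \cite{LP}, in the Schatten $6$-norm, gives for fixed matrices $B_v$
\[
\EE_s\Bigl\|\sum_vs_vB_v\Bigr\|^6\le C\tr\Bigl(\sum_vB_vB_v^\T\Bigr)^3+C\tr\Bigl(\sum_vB_v^\T B_v\Bigr)^3 .
\]
Averaging over $G$ and using Step 2, we get $\EE\|\Psi\|^6\le C(\theta/m)^4$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:high}}

We use Borell's reverse hypercontractive inequality \cite{Bor} (see also \cite{MORSS}) in the following form. If $G,G''$ are independent standard Gaussian vectors, $0<\rho<1$ and $G'=\rho G+\sqrt{1-\rho^2}\,G''$, then for all measurable sets $\mathcal B,\mathcal G$,
\begin{equation}\label{eq:borell}
\PP[G\in\mathcal B,\ G'\in\mathcal G]\ge\bigl(\PP[G\in\mathcal B]\,\PP[G'\in\mathcal G]\bigr)^{1/(1-\rho)} .
\end{equation}
By Lemma~\ref{lem:refine}, it suffices to find a constant-factor approximation using $O(m)$ queries, with failure probability $m^{-cm}$. The plan is to decode one sketch with many nearby families $G'$, and then to select a good result. Put $\theta=m^{0.01}$ and $t=m^{1.1}$.

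\emph{Step 1: a crude approximation.} Run Algorithm~\ref{alg} to get $\At_0$, and let $R=A-\At_0$. By Theorem~\ref{thm:upper} with $p=m/C$ and Markov's inequality, $\|R\|_\F\le\theta\,\OPT$ except with probability $m^{-cm}$. By Lemma~\ref{lem:deflate}, write $R=R_0+R'$ with $R_0$ known, $\|R'\|_\F\le\|R\|_\F$ and $\|R'\|\le\theta\|R\|_\F/\sqrt m$, again except with probability $m^{-cm}$. Fix such $R$ and $R'$. Note that $\|R-S\circ R\|_\F=\OPT$. If $R=0$, all candidates below vanish, so assume $R\neq0$.

\emph{Step 2: a list of candidates.} Draw a fresh standard Gaussian family $G$ and query $z(R',G)$. Let $\sigma=1/\theta$ and $\rho=\sqrt{1-\sigma^2}$. A \emph{candidate} is generated without further queries, by drawing a standard Gaussian family $G''$, setting $G'=\rho G+\sigma G''$, and computing
\[
B=\Phi_{G'}\bigl(z(R_0,G')+z(R',G)/\rho\bigr).
\]
The family $\Gamma=(G-\rho G')/\sigma$ is standard Gaussian and independent of $G'$. Since $z$ is bilinear,
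\[
B=\Phi_{G'}z(R,G')+(\sigma/\rho)\,\Psi\Gamma,\qquad\text{where }\Psi\Gamma=\Phi_{G'}z(R',\Gamma).
\]
Let $\mathcal G$ be the set of $G'$ for which
\[
\|\Phi_{G'}z(R,G')-S\circ R\|_\F\le C\,\OPT,\qquad\|\Psi\|_\F\le C\|R\|_\F,\qquad\|\Psi\|\le C(\theta/m)^{2/3}\|R\|_\F .
\]
Theorem~\ref{thm:upper}, Lemma~\ref{lem:stable} and Markov's inequality give $\PP[G'\in\mathcal G]\ge1/2$ for a suitable $C$. Condition on $G'\in\mathcal G$, and apply Proposition~\ref{prop:gauss}(a) with $p=2\lceil t\rceil$. Since $\sqrt t\,(\theta/m)^{2/3}\le1$, we get $\|\Psi\Gamma\|_\F\le C\|R\|_\F\le C\theta\,\OPT$ except with probability $e^{-t}$. In that case $\|R-B\|_\F\le C_2\OPT$ for an absolute constant $C_2$. Call a candidate satisfying this last bound \emph{accurate}.

Let $\mathcal B$ be the set of $G$ for which the conditional probability of an accurate candidate is less than $e^{-t}$. Splitting according to whether $B$ is accurate gives $\PP[G\in\mathcal B,\ G'\in\mathcal G]\le2e^{-t}$. Since $1/(1-\rho)\le2\theta^2$, inequality \eqref{eq:borell} yields
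\[
\PP[G\in\mathcal B]\le2\,(2e^{-t})^{1/(2\theta^2)}\le4\exp(-m^{1.08}/2).
\]
Generate $\lceil e^{2t}\rceil$ candidates, independently given $G$. If $G\notin\mathcal B$, the list contains an accurate candidate $B^*$ except with probability $\exp(-e^t)$.

\emph{Step 3: selection.} With a fresh $d\times m$ standard Gaussian $\Omega$, form $\widehat R=R_0+R'\Omega\Omega^\T/m$. Let $\widehat B$ be the candidate nearest to $\widehat R$ in Frobenius norm. Apply Lemma~\ref{lem:hutch} with $p=2\lceil m^{1.2}\rceil$, Markov's inequality and a union bound. Except with probability $\exp(-m^{1.2})$, every candidate satisfies
\[
|\ip{B}{\widehat R-R}|\le\zeta\|B\|_\F,\qquad\zeta=C\theta m^{-0.3}\|R\|_\F\le\OPT/\theta .
\]
Expanding $\|\widehat B-\widehat R\|_\F^2\le\|B^*-\widehat R\|_\F^2$ gives
\begin{align*}
\|R-\widehat B\|_\F^2&\le\|R-B^*\|_\F^2+2\zeta\bigl(\|\widehat B\|_\F+\|B^*\|_\F\bigr)\\
&\le\|R-B^*\|_\F^2+2\zeta\bigl(2\|R\|_\F+\|R-B^*\|_\F+\|R-\widehat B\|_\F\bigr).
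\end{align*}
Since $\zeta\le\OPT$ and $\zeta\|R\|_\F\le\OPT^2$, it follows that $\|A-(\At_0+\widehat B)\|_\F=\|R-\widehat B\|_\F\le C\,\OPT$. We have used $9m$ queries, and the failure probabilities sum to at most $m^{-cm}$. \qed

\section{A lower bound for small failure probability}\label{app:lowdelta}

\begin{proof}[Proof of Proposition~\ref{prop:lowdelta}]
The idea is to plant a large entry and add a small random perturbation, which occasionally hides it from all the queries.

Let $K$ be a large integer and $N=Km$, so that $\eps N\ge K$. By K\"onig's theorem, $S$ has a matching of size $\tau(S)\ge N$. After permuting lines, we may assume $S$ contains the diagonal of the leading $N\times N$ block. We use inputs supported on this block, and regard all queries as queries to it. Fix an $m$-query algorithm that fails with probability at most $\delta\le1/3$ on every input.

Let $Y$ be $N\times N$ standard Gaussian. Call it \emph{typical} if $\|Y\|_\F\le2N$ and $\max_i|Y_{ii}|\le\sqrt\eps N$. For large $K$, it is atypical with probability at most $e^{-N^2/2}+2Ne^{-\eps N^2/2}\le e^{-\eps N^2/4}$.

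Independently of $Y$, draw a uniform index $i\le N$, a uniform sign, and standard Gaussian vectors $g,g'\in\R^N$. With $\beta=10^{-3}$ and $\mathbf e_i$ the $i$th coordinate vector, put
\[
w=\mathbf e_i+\frac{\beta g}{\sqrt N},\qquad w'=\mathbf e_i+\frac{\beta g'}{\sqrt N},\qquad\Delta=\pm100\sqrt\eps N\,ww'^\T .
\]
Let $\PP_0$ refer to running the algorithm on $A=Y$, and $\PP_1$ to running it on $A=Y+\Delta$. Let $P,P',\mathcal K$ be as in Lemma~\ref{lem:post}, and let $\Pi$ be the orthogonal projection onto $\mathcal K^\perp$. The transcript determines $\Pi A$. Let $\mathcal E$ be the event that
\begin{enumerate}
\item[(i)] $|\At_{ii}|\le5\sqrt\eps N$;
\item[(ii)] $\|Pw\|,\|P'w'\|\le\sqrt m/(\sqrt\eps N)$;
\item[(iii)] $\|w-\mathbf e_i\|,\|w'-\mathbf e_i\|\le3\beta$;
\item[(iv)] $\ip{\Delta}{\Pi A}\ge0$.
\end{enumerate}
In the next two paragraphs, $C$ does not depend on $K$.

Under $\PP_0$, the run is independent of $i,g,g'$ and the sign. With probability at least $1/2$, the algorithm succeeds and $Y$ is typical, and then (i) holds for every $i$ by \eqref{eq:equiv}. Condition on such a run. At least half of the indices satisfy $\|P\mathbf e_i\|^2+\|P'\mathbf e_i\|^2\le2/K$. Fix one of them. The first condition in (ii) asks that $Pg$, a standard Gaussian in dimension at most $m$, lie in a ball of radius $\sqrt m/(\beta\sqrt{\eps N})$ whose center has norm at most $\sqrt{2m}/\beta$. This ball contains a concentric cube of side $(\eps N)^{-1/2}$, on which the density is at least $e^{-Cm}$. So the probability is at least $e^{-Cm}(\eps N)^{-m/2}$. Independently, $\|(I-P)g\|\le2\sqrt N$ with probability at least $3/4$. When both events hold,
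\[
\|w-\mathbf e_i\|\le\|Pw\|+\|P\mathbf e_i\|+2\beta\le1/K+\sqrt{2/K}+2\beta\le3\beta .
\]
The same argument applies independently to $w'$, and the sign gives (iv) with probability at least $1/2$. Hence $\PP_0[\mathcal E]\ge e^{-Cm}(\eps N)^{-m}$.

Now fix $\Delta$ and the algorithm's random choices. The density of $Y+\Delta$ with respect to $Y$ is $\exp(\ip{\Delta}{A}-\|\Delta\|_\F^2/2)$. Under $\PP_0$, given the transcript, $A-\Pi A$ is standard Gaussian on $\mathcal K$ by Lemma~\ref{lem:post}. Averaging over it shows that the likelihood ratio of the transcript is
\[
\exp\bigl(\ip{\Delta}{\Pi A}-\|\Pi\Delta\|_\F^2/2\bigr).
\]
On $\mathcal E$ we have $\|\Pi\Delta\|_\F\le\|P\Delta\|_\F+\|\Delta P'\|_\F\le300\sqrt m$, so the ratio is at least $e^{-Cm}$. Therefore $\PP_1[\mathcal E]\ge e^{-Cm}(\eps N)^{-m}$.

Finally, suppose that $A=Y+\Delta$, that $\mathcal E$ holds, and that $Y$ is typical. By (iii), $\|ww'^\T-\mathbf e_i\mathbf e_i^\T\|_\F\le7\beta$. Since $S$ contains the position $(i,i)$, this gives $\OPT\le3N$ and $|A_{ii}|\ge98\sqrt\eps N$. By (i), $|A_{ii}-\At_{ii}|\ge93\sqrt\eps N>\sqrt{3\eps}\,\OPT$, so the algorithm fails. We conclude that
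\[
\delta\ge e^{-Cm}(\eps N)^{-m}-e^{-\eps N^2/4}\ge\tfrac12e^{-Cm}(K\eps m)^{-m}.
\]
The last step holds for large $K$, because $\eps N^2/4=mK(\eps N)/4$ and $\eps N\ge K$. Taking logarithms proves the proposition.
\end{proof}

\end{document}
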